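\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\let\emptyset=\varnothing
\let\eps=\varepsilon
\newcommand{\NN}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\up}[1]{\lfloor #1\rfloor}
\newcommand{\down}[1]{\lceil #1\rceil}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{End spaces and tree-decompositions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the two main theorems of Koloschin,
Krill and Pitz on tree-decompositions of finite adhesion: the ends of a
connected graph $G$ with at least one end can be represented if and only if
$V(G)$ is a countable union of slender sets, and a set of ends can be displayed
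if and only if it is $G_\delta$ in $|G|$.

Both theorems come from a single recursion, whose step rests on an elementary
observation about up-closures in an arbitrary spanning tree. We need neither
envelopes nor normal trees, directions or the star-comb lemma.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to derive, from first principles, the known
description of how much of the end structure of an infinite graph can be
recorded by a tree-decomposition of finite adhesion.

Let $\cT$ be such a decomposition of a connected graph $G$, with decomposition
tree $T$. Each edge of $T$ induces a separation of $G$ of finite order, and each
end of $G$ lies on one side of it. Following these sides leads to a node or an
end of $T$, which defines a map $f_\cT\colon\Omega(G)\to V(T)\cup\Omega(T)$. The
decomposition \emph{distinguishes} $\Omega(G)$ if $f_\cT$ is injective, and
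\emph{represents} $\Omega(G)$ if $f_\cT$ is bijective. It has
\emph{${\le}1$-ended parts} if no node has two preimages. A set of vertices is
\emph{slender} if some finite Cantor--Bendixson derivative of its closure in
$|G|$, the space consisting of $G$ and its ends, is empty.

\begin{thm}[Koloschin, Krill and Pitz \cite{KKP}]\label{thm:represent}
If $G$ is a connected graph with $\Omega(G)\neq\emptyset$, then these assertions
are equivalent:
\begin{enumerate}
\item Some tree-decomposition of $G$ of finite adhesion represents $\Omega(G)$.
\item Some tree-decomposition of $G$ of finite adhesion distinguishes $\Omega(G)$.
\item Some tree-decomposition of $G$ of finite adhesion has ${\le}1$-ended parts.
\item Countably many slender sets cover $V(G)$.
\end{enumerate}
The decomposition in \textup{(1)} can be chosen upwards connected and with
connected parts.
\end{thm}

The second theorem concerns the \emph{boundary} $\Psi=f_\cT^{-1}[\Omega(T)]$ of
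$\cT$. One says that $\cT$ \emph{displays} $\Psi$ if the restriction
$\Psi\to\Omega(T)$ of $f_\cT$ is bijective, and that it does so
\emph{homeomorphically} if this restriction is a homeomorphism.
Carmesin~\cite{Carmesin} proved that the undominated ends can always be
displayed, and asked which other sets can. The answer is as follows, where
$|G|_\Psi$ denotes the subspace $G\cup\Psi$ of $|G|$.

\begin{thm}[Koloschin, Krill and Pitz \cite{KKP}]\label{thm:display}
If $G$ is a connected graph and $\Psi\subseteq\Omega(G)$, then these assertions
are equivalent:
\begin{enumerate}
\item Some tree-decomposition of $G$ of finite adhesion displays $\Psi$
homeomorphically.
\item Some tree-decomposition of $G$ of finite adhesion displays $\Psi$.
\item Some tree-decomposition of $G$ of finite adhesion has boundary $\Psi$.
\item The space $|G|_\Psi$ is completely metrizable.
\item The set $\Psi$ is $G_\delta$ in $|G|$.
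\end{enumerate}
The decomposition in \textup{(1)} can be chosen upwards connected and with
connected parts.
\end{thm}

The original proof builds on two structural results. The first is the existence
of \emph{envelopes}, introduced by Kurkofka and Pitz~\cite{KP} and used by
Pitz~\cite{Pitz} for a short proof of Carmesin's theorem. In \cite{KKP} they are
extended to sets of ends by means of the star-comb lemma, and then made
connected by a torso construction. The second is the approximation of graphs by
\emph{rayless normal trees} due to Kurkofka, Melcher and Pitz~\cite{KMP}, which
relies on theorems of Jung and of Diestel and K\"uhn. The two tools alternate in
a recursion of period three, and two rounds of contractions are then needed to
make $f_\cT$ bijective. The only later proof of a part of these theorems that we
know of is by Albrechtsen, Pitz and Schaut~\cite{APS}. They obtain
$(5)\Rightarrow(1)$ of Theorem~\ref{thm:display} with a linked decomposition,
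using envelopes together with a transfinite algorithm for choosing separators.

We replace both tools by one statement that does not mention ends. Call a
connected set of vertices with finite neighbourhood a \emph{region}.
\begin{quote}
\emph{For every set $\cC$ of regions, one can delete a set of vertices that
meets each member of $\cC$ finitely, so that each remaining component is covered
by finitely many members of $\cC$.}
\end{quote}
This is Lemma~\ref{lem:transversal}. Its proof takes an arbitrary spanning tree
and looks at the vertices whose up-closure cannot be covered by finitely many
members of $\cC$. Allowing finitely many members, where \cite{KMP} asks for one,
is what makes this argument work, and it costs nothing in the applications. Each
of the two theorems then follows by applying the lemma once at every node of the
decomposition tree. No contractions are required afterwards, since for
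Theorem~\ref{thm:represent} we can prescribe the end of each part as we create
it. Finally, we obtain complete metrizability by identifying $|G|_\Psi$ with a
closed subspace of a product of metric graphs, so that no metric has to be
constructed and verified by hand.

Several ingredients are not new. Packing disjoint connected sets, only finitely
many of which can cross a given finite separator, is the idea behind the
envelope proofs in \cite{KKP,KP,Pitz}; for the resulting finite intersections,
see \cite[Claim~5.3]{KKP} and \cite{APS}. Our small and large sets are a variant
of the bounded and unbounded subgraphs of~\cite{KMP}. Achieving connectedness by
passing to a tree that contains a given set cofinally goes back to
\cite{BK,Pitz}, and our tree of nested components is that of \cite{KKP,Pitz}.
The easy implications out of~(3) in both theorems, and the rearrangement of
derivatives in Section~\ref{sec:represent}, follow~\cite{KKP}. For locally
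finite graphs, inverse limit descriptions of $|G|$ are standard
\cite[Chapter~8]{Diestel}. All that we use from these sources, beyond textbook
facts, is proved below.

\section{Preliminaries}

Throughout, $G=(V,E)$ is a connected graph and $\Omega=\Omega(G)$. Our
terminology is that of~\cite{Diestel}.

\subsection{Regions and ends}
A set of vertices is \emph{connected} if it is non-empty and induces a connected
subgraph. We identify components with their vertex sets, and write $D-U$ for
$G[D\setminus U]$. For $A\subseteq V$, let $N(A)$ be the set of vertices outside
$A$ that have a neighbour in $A$. Then:
\begin{equation}\label{eq:cross}
\text{A connected set that meets $A$ and avoids $N(A)$ is included in $A$.}
\end{equation}
The regions of $G$ are precisely the components of the graphs $G-S$ with $S$
finite. In particular, $V$ is a region.

Two rays belong to the same \emph{end} if for every finite $S\subseteq V$ they
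have tails in the same component of $G-S$. For an end $\omega$, this component
is denoted by $C(S,\omega)$. An end \emph{lives} in a region $C$ if its rays
have tails in $C$. By \eqref{eq:cross}, it suffices that one of its rays meets
$C$ infinitely. We write $\hat C$ for the set consisting of the vertices of $C$
and the ends living in~$C$.

\subsection{End spaces}
We view every connected loopless multigraph as a metric space in which edges are
intervals of length~$1$. This space is complete. Indeed, a Cauchy sequence
either has a subsequence in a single, compact, edge or a subsequence in pairwise
distinct edges. In the second case its distance from the vertex set tends
to~$0$, and it converges because distinct vertices have distance at least~$1$.

For a region $C$ and $0<\eps<1$, let $\hat C_\eps$ consist of the ends living in
$C$ and the points of $G$ at distance less than $\eps$ from $G[C]$. These sets
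and the open subsets of $G$ form a basis of the Hausdorff topology \textsc{MTop}
on $|G|=G\cup\Omega$. The vertices of any ray converge to its end.

In the closed subspace $\hat V:=V\cup\Omega$ of $|G|$, the vertices are
isolated, and the sets $\hat C$ are open and closed and provide neighbourhood
bases at the ends. For $W\subseteq V$ we put $\partial W:=\overline W\cap\Omega$.
Thus $\omega\notin\partial W$ if and only if $\omega$ lives in a region that
avoids $W$.

\subsection{Tree orders}
In a rooted tree $T$ we write $u\le v$ if $u$ lies on the path from the root to
$v$. The \emph{up-closure} of $v$ is $\up v=\{w\colon w\ge v\}$, and the
\emph{down-closure} of a set $W$ is
$\down W=\{u\colon u\le w\text{ for some }w\in W\}$. Finite sets have finite
down-closures. The root forms level~$0$, and $T^{\le n}$ is the set of nodes on
levels $0,\dots,n$. The ends of $T$ correspond to its \emph{rooted rays}, those
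starting at the root. The sets of rooted rays through a given node form a basis
of $\Omega(T)$.

\subsection{Topological notions}
The \emph{derivative} $X'$ of a space $X$ is its closed subspace of non-isolated
points. Note that $Y\subseteq X$ implies $Y'\subseteq X'$. A set is $G_\delta$
if it is an intersection of countably many open sets. We use the standard fact
that closed subspaces of countable products of complete metric spaces are
completely metrizable \cite[Section~4.3]{Engelking}.

\section{Tree-decompositions}

A \emph{tree-decomposition} $\cT$ of $G$ consists of a tree $T$ and \emph{parts}
$V_t\subseteq V$ for $t\in V(T)$ such that $G=\bigcup_tG[V_t]$ and, for each
vertex $v$, the nodes $t$ with $v\in V_t$ form a subtree. We always fix a root
of $T$. For an edge $e=st$ with $s<t$, let $X_e:=V_s\cap V_t$, and let $H_e$ be
the set of vertices that occur only in parts $V_{t'}$ with $t'\ge t$. Then
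$N(H_e)\subseteq X_e$ and $H_e\cap X_e=\emptyset$. We say that $\cT$ has
\emph{finite adhesion} if all $X_e$ are finite, and that it is \emph{upwards
connected} if all $H_e$ are connected.

Suppose that $\cT$ has finite adhesion. An end $\omega$ \emph{points upwards} at
$e$ if its rays have tails in $H_e$, or equivalently, if
$C(X_e,\omega)\subseteq H_e$. The sets $H_e$ decrease as $e$ moves up, and they
are disjoint for incomparable edges. So the edges at which $\omega$ points
upwards form a path or a ray starting at the root. The last node of this path,
or the end of this ray, is $f_\cT(\omega)$.

\begin{lemma}\label{lem:levels}
Let $\cT$ have finite adhesion, and let $W_n:=\bigcup_{t\in T^{\le n}}V_t$. Then
$\partial W_n=f_\cT^{-1}[T^{\le n}]$.
\end{lemma}

\begin{proof}
Let $e$ range over the edges between levels $n$ and $n+1$. The sets $H_e$ have
union $V\setminus W_n$ and satisfy $N(H_e)\subseteq W_n$. If
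$f_\cT(\omega)\notin T^{\le n}$, then $C(X_e,\omega)\subseteq H_e$ for some such
$e$, so $\omega\notin\partial W_n$. Conversely, if $\omega$ lives in a region
avoiding $W_n$, then this region is included in some $H_e$ by~\eqref{eq:cross},
so $f_\cT(\omega)\notin T^{\le n}$.
\end{proof}

\section{Cores}

This section contains the main idea. Its starting point is the following
observation about any rooted tree $T\subseteq G$ and any region $C$:
\begin{equation}\label{eq:up}
\text{All but finitely many $v\in C\cap V(T)$ satisfy $\up v\subseteq C$.}
\end{equation}
Indeed, by \eqref{eq:cross} every exception lies in the finite set
$\down{N(C)\cap V(T)}$.

Given a set $\cC$ of regions, call a set of vertices \emph{small} if it is
covered by finitely many members of $\cC$, and \emph{large} otherwise. Call it
\emph{sparse} if it meets every member of $\cC$ finitely.

\begin{lemma}\label{lem:large}
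Every large connected set $B$ has a large connected subset that is sparse.
\end{lemma}

\begin{proof}
Take any rooted spanning tree $T$ of $G[B]$, and let
\[
K:=\{v\in B\colon \up v\text{ is large}\}.
\]
This set contains the root and is down-closed, so it is connected. It is sparse
by~\eqref{eq:up}.

Suppose that $K\subseteq A$ for a finite union $A$ of members of $\cC$. Every
component of $T-K$ is of the form $\up v$ with $v\notin K$, and hence is small.
Since the parent of $v$ lies in $A$, the component is included in $A$ unless it
meets $N(A)$. As $N(A)$ is finite, $B$ is covered by $A$ and finitely many small
sets, a contradiction. So $K$ is large.
\end{proof}

\begin{lemma}\label{lem:transversal}
Every $D\subseteq V$ has a sparse subset $W$ such that all components of $D-W$
are small.
\end{lemma}

\begin{proof}
By Zorn's lemma, there is a maximal family of disjoint subsets of $D$ each of
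which is large, connected and sparse. Let $W$ be its union. By maximality and
Lemma~\ref{lem:large}, no component of $D-W$ is large. If a set from the family
meets $C\in\cC$, then it also meets $N(C)$, being large and connected. So only
finitely many of these sets meet $C$, and each of them does so finitely.
\end{proof}

A \emph{core} of a region $D$ is a connected set $U\subseteq D$ such that every
vertex in $N(D)$ has a neighbour in $U$ and every component of $D-U$ is a
region.

\begin{thm}\label{thm:core}
Let $D$ be a region and $\cO$ a set of open subsets of $\hat V$. Then $D$ has a
core $U$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item for each component $C$ of $D-U$, finitely many sets from $\cO$ cover
$\hat C$, and
\item each end in $\hat D\cap\bigcup\cO$ lives in a component of $D-U$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cC$ consist of all regions $C$ such that $\hat C$ is included in a set
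from $\cO$, and let $W\subseteq D$ be given by Lemma~\ref{lem:transversal}.
Adding finitely many vertices of $D$, we may assume that $W$ is non-empty and
contains a neighbour of each vertex in $N(D)$. Let $U:=\down W$, taken in any
rooted spanning tree of $G[D]$. Then $U$ is connected. It is also sparse: for
$C\in\cC$, all but finitely many vertices of $U\cap C$ lie in the finite set
$\down{W\cap C}$, by~\eqref{eq:up}.

Every component $C$ of $D-U$ is small, say
$C\subseteq A=C_1\cup\dots\cup C_k$ with $C_i\in\cC$. Then
\[
N(C)\subseteq N(D)\cup N(A)\cup(U\cap A)
\]
is finite, so $U$ is a core. Every ray in $C$ meets some $C_i$ infinitely, so
$\hat C\subseteq\hat C_1\cup\dots\cup\hat C_k$, which gives~(a). An end as
in~(b) lives in a member of $\cC$, and $U$ meets that member finitely. So its
rays have tails in $D-U$.
\end{proof}

\begin{remark}
For $D=V$ and $\cO=\{\hat V\setminus X\}$ with $X\subseteq\hat V$ closed, the
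core $U$ includes $X\cap V$ and satisfies $\partial U=X\cap\Omega$. So it is a
connected envelope of $X$ in the sense of~\cite{KKP}.
\end{remark}

\section{From cores to tree-decompositions}\label{sec:recursion}

We grow a rooted tree $T$ whose nodes are regions. Its root is $V$. For each
node $D$ we choose a core $U_D$ of $D$, and we let the children of $D$ be the
components of $D-U_D$. The part of $D$ is
\[
V_D:=U_D\cup N(D).
\]
Note that the nodes on any one level are disjoint. We call the recursion
\emph{exhaustive} if $\bigcap_nD_n=\emptyset$ for every rooted ray
$D_0D_1\dots$ of $T$.

\begin{lemma}\label{lem:recursion}
An exhaustive recursion yields an upwards connected tree-decomposition $\cT$ of
finite adhesion with connected parts, and the following hold:
\begin{enumerate}[label=\textup{(\roman*)}]
\item An end points upwards at the edge between a node and its child $C$ if and
only if it lives in $C$.
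\item For every rooted ray $D_0D_1\dots$ of $T$, exactly one end lives in all
the $D_n$. Every region in which this end lives includes some $D_n$.
\item $\cT$ displays its boundary homeomorphically.
\end{enumerate}
\end{lemma}

\begin{proof}
By exhaustiveness, the nodes containing a given vertex $v$ form a finite path
starting at the root. Its last node $D(v)$ is the unique node whose core
contains $v$. If $v\in V_C$ with $C\ne D(v)$, then $v\in N(C)$. So $C$ has a
parent $D$, and $v\in N(C)\subseteq U_D\cup N(D)=V_D$. Hence the nodes whose
parts contain $v$ form a subtree with least element $D(v)$. Given an edge $vw$
of $G$, assume that the level of $D(v)$ is at most that of $D(w)$. Then either
$D(v)=D(w)$ or $v\in N(D(w))$, and in both cases $v,w\in V_{D(w)}$. So $\cT$ is
a tree-decomposition. Its parts are connected by the definition of a core.

Let $e$ be the edge between a node $D$ and its child $C$. Since $U_C$ avoids
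$V_D$, the set $X_e\subseteq N(C)$ is finite. Moreover,
$H_e=\{v\colon D(v)\ge C\}=C$. This proves upwards connectedness and~(i).

For (ii), note that $D_{n+1}$ has a neighbour in $U_{D_n}$, because $D_n$ is
connected. This vertex lies in $N(D_{n+1})$, so it has a neighbour in
$U_{D_{n+1}}$. Thus $U_{D_0},U_{D_1},\dots$ are disjoint connected sets, each
sending an edge to the next. A ray running through them in this order has a tail
in every $D_n$. Now let $\omega$ be any end living in all the $D_n$, and let $C$
be a region in which it lives. By exhaustiveness, some $D_n$ avoids $N(C)$, and
then $D_n\subseteq C$ by~\eqref{eq:cross}. As distinct ends live in disjoint
regions, $\omega$ is unique.

By (i) and (ii), the map $f_\cT$ is a bijection from the boundary $\Psi$ to
$\Omega(T)$, and the sets $\hat D\cap\Psi$ with $D\in V(T)$ form a basis of
$\Psi$. The image of $\hat D\cap\Psi$ is the set of rooted rays through $D$. So
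$f_\cT$ carries a basis onto a basis, which proves~(iii).
\end{proof}

\begin{lemma}\label{lem:metric}
If $\Psi$ is the boundary of the tree-decomposition given by an exhaustive
recursion, then $|G|_\Psi$ is completely metrizable.
\end{lemma}

\begin{proof}
Let $G_n$ be the multigraph obtained from $G$ by contracting each node $D$ on
level $n$ to a vertex, deleting loops but keeping parallel edges. Let
$\pi_n\colon|G|_\Psi\to G_n$ be the surjection that sends $G[D]$ and
$\hat D\cap\Psi$ to the vertex $D$, for each such $D$, and fixes all other
points. The natural contraction maps $g_n\colon G_{n+1}\to G_n$ are
$1$-Lipschitz and satisfy $g_n\circ\pi_{n+1}=\pi_n$. Hence
\[
L:=\Big\{(p_n)\in\prod_nG_n\colon g_n(p_{n+1})=p_n\text{ for all }n\Big\}
\]
is closed in a countable product of complete metric spaces. It suffices to show
that $\pi:=(\pi_n)_{n\in\NN}\colon|G|_\Psi\to L$ is a homeomorphism.

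On the open set $G$, each $\pi_n$ is $1$-Lipschitz. Given $p\in G$,
exhaustiveness provides an $n$ such that no node on level $n$ contains $p$ or,
if $p$ is an inner point of an edge, an endvertex of that edge. Then all
sufficiently small balls around $\pi_n(p)$ pull back to the balls of the same
radius around $p$. Given $p\in\Psi$, the open ball of radius $\eps<1$ around
$D=\pi_n(p)$ pulls back to $\hat D_\eps\cap|G|_\Psi$. As $n$ and $\eps$ vary,
these sets form a neighbourhood base at $p$, by Lemma~\ref{lem:recursion}(ii).
Thus all $\pi_n$ are continuous, and the preimages of their open sets form a
basis of the Hausdorff space $|G|_\Psi$. So $\pi$ is an embedding.

Finally, let $(p_n)\in L$. If every $p_n$ is a contracted node, then
$p_0p_1\dots$ is a rooted ray of $T$, and $\pi$ maps the end living in all its
nodes to $(p_n)$. Otherwise some $p_n$ has a unique preimage $p$ under $\pi_n$.
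For $m\ge n$, any preimage of $p_m$ under $\pi_m$ is also a preimage of $p_n$
under $\pi_n$, and so equals $p$. Hence $\pi(p)=(p_n)$, and $\pi$ is onto.
\end{proof}

\section{Tree-decompositions displaying sets of ends}

\begin{proof}[Proof of Theorem~\ref{thm:display}]
We show that (5) implies both (1) and (4), and that each of (3) and (4)
implies~(5). This suffices, as $(1)\Rightarrow(2)\Rightarrow(3)$ holds by
definition.

$(5)\Rightarrow(1),(4)$: Write $\Psi=\bigcap_{n\in\NN}O_n$ with each $O_n$ open
in $|G|$. Run the recursion of Section~\ref{sec:recursion}, choosing the core of
a node on level $n$ by Theorem~\ref{thm:core} with $\cO=\{O_n\cap\hat V\}$.
By~(a), every rooted ray $D_0D_1\dots$ satisfies $\hat D_{n+1}\subseteq O_n$ for
all $n$, so $\bigcap_n\hat D_n\subseteq\Psi$. Hence the recursion is exhaustive,
and its boundary is included in $\Psi$. By~(b), an end in $\Psi$ that lives in a
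node also lives in one of its children. So the boundary is exactly $\Psi$, and
Lemmas~\ref{lem:recursion} and~\ref{lem:metric} give (1), with the additional
properties, and~(4).

$(3)\Rightarrow(5)$: Take $W_n$ as in Lemma~\ref{lem:levels}. The set
$G[W_n]\cup\partial W_n$ is closed in $|G|$: the subgraph $G[W_n]$ is closed in
$G$, and every end outside $\partial W_n$ lives in a region $C$ avoiding $W_n$,
for which $\hat C_{1/2}$ avoids the set. By Lemma~\ref{lem:levels}, the union of
these closed sets is $|G|\setminus\Psi$.

$(4)\Rightarrow(5)$: We adapt the classical argument for completely metrizable
subspaces of metric spaces. Fix a complete metric on $|G|_\Psi$ that induces its
topology. For $n\ge1$, let $O_n$ be the union of all open $O\subseteq|G|$ such
that $O$ meets $\Psi$ and $O\cap|G|_\Psi$ has diameter less than $1/n$. Then
$\Psi\subseteq\bigcap_nO_n$. Conversely, let $p\in\bigcap_nO_n$. If $p\in G$,
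then $p$ has distance $0$ from $\Psi$, although $\Psi$ is closed in $|G|_\Psi$.
So $p$ is an end. The vertices of a ray in $p$ converge to $p$ in $|G|$, and
therefore form a Cauchy sequence. Its limit in $|G|_\Psi$ must be $p$, since
$|G|$ is Hausdorff. Thus $p\in\Psi$.
\end{proof}

\section{Tree-decompositions representing all ends}\label{sec:represent}

\begin{proof}[Proof of Theorem~\ref{thm:represent}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ hold by definition.

$(3)\Rightarrow(4)$: We show that the sets $W_n$ from Lemma~\ref{lem:levels},
which cover $V$, are slender. Suppose that $t=f_\cT(\omega)$ lies on level
$n\ge1$, and let $e$ be the edge from $t$ to its parent. Every end in
$\partial W_n$ that lives in $C(X_e,\omega)$ is mapped to $t$, and so equals
$\omega$. Hence $(\partial W_n)'\subseteq\partial W_{n-1}$. Since also
$(\overline{W_n})'\subseteq\partial W_n$ and $|\partial W_0|\le1$, the $(n+2)$nd
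derivative of $\overline{W_n}$ is empty.

$(4)\Rightarrow(1)$: Let $S_0,S_1,\dots$ be slender sets covering $V$. For each
$n$, list the iterated derivatives of $\overline{S_n}$ in reverse order, from
$\emptyset$ up to $\overline{S_n}$, and concatenate these finite lists. This
gives closed sets $X_0,X_1,\ldots\subseteq\hat V$ covering $V$ such that each
$X_i'$ is empty or equal to $X_{i-1}$. In particular,
$X_i\setminus\bigcup_{j<i}X_j$ is discrete. For a region $D$, put
\[
i(D):=\min\{i\colon\hat D\cap X_i\ne\emptyset\}
\qquad\text{and}\qquad
Y_D:=\hat D\cap X_{i(D)}.
\]
Then $Y_D$ is non-empty, closed and discrete.

We run the recursion of Section~\ref{sec:recursion} so that every node contains
a ray, as the root does by assumption. Given a node $D$, pick a point
$y_D\in Y_D$ and an end $\omega_D$ living in $D$, taking $\omega_D=y_D$ if $y_D$
is an end. Apply Theorem~\ref{thm:core} to $D$ and
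\[
\cO:=\{O\subseteq\hat V\text{ open}\colon y_D,\omega_D\notin O
\text{ and }|O\cap Y_D|\le1\}.
\]
Since $Y_D$ is closed and discrete, $\cO$ covers all ends other than $\omega_D$.
Let $U_D$ consist of the resulting core $U$ and all rayless components of $D-U$.
This is again a core, and the children of $D$ are the components of $D-U$ that
contain a ray. By (a) and~(b),
\begin{enumerate}[label=(\Alph*)]
\item for every child $C$ of $D$, the set $\hat C\cap Y_D$ is finite and does
not contain $y_D$, and
\item $\omega_D$ is the only end that lives in $D$ but in no child of $D$.
\end{enumerate}

Along a rooted ray $D_0D_1\dots$, the numbers $i(D_n)$ do not decrease. Whenever
$i(D_{n+1})=i(D_n)$, the set $Y_{D_{n+1}}$ is a finite proper subset of
$Y_{D_n}$ by~(A). This cannot hold for all large $n$, so $i(D_n)\to\infty$. As
every vertex lies in some $X_i$, the recursion is exhaustive, and
Lemma~\ref{lem:recursion} yields an upwards connected tree-decomposition $\cT$
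of finite adhesion with connected parts. Under $f_\cT$, every node of $T$ has
exactly one preimage by~(B) and Lemma~\ref{lem:recursion}(i), and every end of
$T$ has exactly one preimage by Lemma~\ref{lem:recursion}(iii). Thus $\cT$
represents $\Omega(G)$.
\end{proof}

\end{document}
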